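# Optimal causal coding of a multidimensional Wiener process

Claude

*Autonomous unpublished manuscript*

**Abstract.** An encoder observes a Wiener process of rank $d$ and sends binary words at stopping times to a decoder, which estimates the process in real time. Guo and Kostina showed that, for the standard scalar process, the least mean-square error at $R$ bits per second is $1/(6R)$. We solve the problem in every dimension and for every covariance. The least error is $\kappa^2/R$, where $\kappa$ solves an explicit scalar equation, and it is attained with one-bit words. The lower bound holds almost surely and for arbitrary decoders. If words can only be sent at the ticks of a clock of period $h$, the relative loss has exact order $(Rh)^{2/(d+1)}$.

## 1. Introduction

*The problem.* Let $W$ be a vector Wiener process. At stopping times $\tau_1\le\tau_2\le\cdots$, an encoder sends nonempty binary words over a noiseless channel without delay. From the words and their arrival times, a decoder forms a causal estimate $\widehat W_t$. The *causal distortion-rate function* $D(R)$ is the least long-run average of $\mathbb E|W_t-\widehat W_t|^2$ compatible with $R$ bits per unit of time.

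Let $q_1,\dots,q_d$ be the nonzero eigenvalues of the covariance matrix of $W_1$. Theorems 3.1 and 3.2 show that
$$
D(R)=\frac{\kappa^2}{R},\qquad\text{where }\kappa>0\text{ solves}\quad (d+4)\kappa=\sum_{j=1}^d\sqrt{\kappa^2+4q_j}. \tag{1.1}
$$
Our optimal code reads time with unlimited precision. We therefore also study the function $D_h(R)$ obtained by requiring $\tau_i\in h\mathbb N$. Theorem 3.3 shows that
$$
\frac{D_h(R)}{D(R)}-1\asymp (Rh)^{2/(d+1)}\qquad (Rh\le\kappa). \tag{1.2}
$$

*Literature background.* Most earlier work counts real-valued samples instead of bits. Threshold sampling was studied by Åström and Bernhardsson [2] and by Rabi, Moustakides and Baras [13] in dimension one, and by Nar and Başar [11] for multidimensional Wiener processes. Thelander Andrén, Bernhardsson, Cervin and Soltesz [14] give the optimal sampler in closed form for multidimensional integrators. For the discretization of stochastic integrals, Gobet and Landon [3] proved the almost sure optimality of exit times from ellipsoids. We use their matrix equation and the quartic Itô identity attached to it. In these works the estimate used between two samples is prescribed. A general decoder, however, can learn from the fact that nothing has been sent.

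The bit-rate problem is due to Guo and Kostina [4, 5], who solved it for a class of scalar Markov sources under regularity conditions on the sampling times. They also point out that the form of the decoder in [11, 13] had not been justified, and they justify it for scalar sources. Their code sends the sign of the innovation when it leaves an interval. This works because the boundary of an interval has two points. For $d\ge2$, no finite word describes the exit point, and to our knowledge $D(R)$ has remained unknown. Our results go beyond [4, 5] in three ways.

1. The dimension and the covariance are arbitrary.
2. The lower bound holds almost surely, with no regularity condition on the sampling times or the decoder.
3. The cost of a finite clock is determined up to constant factors.

The upper bounds are elementary: the exit point is encoded in a short delay. That timing can replace payload is a known idea in event-triggered control [7, 8]. The main work is in the lower bounds, especially that of (1.2). They use majorization, a method developed for remote estimation in [6, 10, 12]. We apply it one coordinate at a time, as in Steiner symmetrization for elliptic equations [1], and add source terms that account for the clock. We do not identify a sharp constant in (1.2).

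*Outline of the paper.* Section 2 defines the strategies and bounds what can be gained between two messages. Section 3 states and proves the theorems. Section 4 gives explicit values. Two proofs are deferred to the Appendix.

*Notation used throughout the paper.*

- $(P_t)$ is the heat semigroup on $\mathbb R^d$, with generator $\frac12\Delta$.
- $|A|$ is the Lebesgue measure of a set $A$, $z_+=\max(z,0)$, and $\mathbb N=\{0,1,\dots\}$.
- $c$ and $C$ are positive constants that may change at each occurrence. They depend only on $q_1,\dots,q_d$ and on the parameter $a$ of Section 2.2.

*Model.* Projecting an estimate onto the subspace in which $W$ moves can only reduce the error. In an eigenbasis of that subspace, $W^j=\sqrt{q_j}\,B^j$. We may therefore take the source to be a standard $d$-dimensional Brownian motion $B$, with $B_0=0$, and measure errors by
$$
q(x)=x\cdot Qx,\qquad Q=\operatorname{Diag}(q_1,\dots,q_d).
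$$
The filtration $(\mathcal F_t)$ satisfies the usual conditions, and $B$ is an $(\mathcal F_t)$-Brownian motion. In particular, the encoder may be randomized.

## 2. Class of strategies and estimates on one cycle

### 2.1. Definitions

**Definition 2.1.** A *strategy* consists of stopping times $0=\tau_0\le\tau_1\le\cdots\le\infty$, with $\tau_i\to\infty$ a.s., and of $\mathcal F_{\tau_i}\otimes\mathcal B(\mathbb R_+)$-measurable paths $Y^i$ in $\mathbb R^d$. Its estimate is $\widehat B_t=Y^i_t$ for $t$ in the *cycle* $[\tau_i,\tau_{i+1})$. We set
$$
N_T=\#\{i\ge1:\tau_i\le T\},\qquad \mathcal E_T=\int_0^Tq(B_t-\widehat B_t)\,dt .
$$

**Definition 2.2.** A *code* is a strategy of the form
$$
Y^i_t=\Phi_i(t;\tau_1,w_1,\dots,\tau_i,w_i),
$$
where $\Phi_i$ is Borel and $w_i$ is an $\mathcal F_{\tau_i}$-measurable binary word of length $\ell_i\ge1$. Let $L_T=\sum_{i=1}^{N_T}\ell_i$. The *rate* and the *distortion* of the code are
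$$
\limsup_{T\to\infty}\frac{\mathbb E L_T}{T}\qquad\text{and}\qquad\limsup_{T\to\infty}\frac{\mathbb E\,\mathcal E_T}{T}.
$$
The function $D(R)$ is the infimum of the distortion over codes of rate at most $R$. The function $D_h(R)$ is the same infimum over codes whose finite $\tau_i$ lie in $h\mathbb N$.

As in [4, 5], several words may share a time stamp. Since $\Phi_i$ depends arbitrarily on $t$, the decoder may condition on the event $\{t<\tau_{i+1}\}$.

### 2.2. A quartic test function

By [3], Lemma 3.1, the equation
$$
2\operatorname{Tr}(X)X+4X^2=Q
$$
has a unique positive-definite symmetric solution. Put $\kappa=\operatorname{Tr}X$. Then $X$ is diagonal with entries $\big(\sqrt{\kappa^2+4q_j}-\kappa\big)/4$, and summing them gives the equation in (1.1). For $\psi(x)=x\cdot Xx$, we have
$$
\tfrac12\Delta\psi=\kappa,\qquad \tfrac12\Delta(\psi^2)=2\kappa\psi+4|Xx|^2=q. \tag{2.1}
$$
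Fix $a>0$. Set $b=4a\lambda_{\min}(X)$, $c_0=4a\lambda_{\max}(X)$, and
$$
\varphi=(a-\psi)_+^2,\qquad r=\max(2a\kappa-q,\,-c_0),\qquad \rho=r+c_0=(2a\kappa+c_0-q)_+ .
$$
The function $r$ is a bounded running reward. Every strategy satisfies
$$
2a\kappa T-\mathcal E_T\le\int_0^T r(B_t-\widehat B_t)\,dt. \tag{2.2}
$$

**Lemma 2.1.**

(i) If $\theta=\inf\{t:\psi(B_t)=a\}$, then $\mathbb E\theta=a/\kappa$ and $\mathbb E\int_0^\theta q(B_t)\,dt=a^2$.

(ii) For every $\delta>0$,
$$
\int_0^\delta P_tr\,dt+P_\delta\varphi\le\varphi-\frac{b\delta}{2}\,\mathbf 1_{\{\psi\ge a\}} .
$$

*Proof.* Item (i) follows from (2.1) and optional stopping.

For (ii), note that $\varphi$ is $C^{1,1}$. By (2.1), on $\{\psi<a\}$ we have $r=2a\kappa-q=-\frac12\Delta\varphi$. On $\{\psi\ge a\}$ we have $r\le-b$ and $\varphi=0$. Hence $r+\frac12\Delta\varphi\le-b\,\mathbf 1_{\{\psi\ge a\}}$ almost everywhere. Apply $P_t$, integrate over $t\in[0,\delta]$, and use
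$$
P_t\mathbf 1_{\{\psi\ge a\}}\ge\tfrac12\quad\text{on }\{\psi\ge a\}, \tag{2.3}
$$
which holds because the ellipsoid $\{\psi<a\}$ is convex. ∎

### 2.3. The symmetrization lemma

Lemma 2.1 handles an estimate that stays constant during a cycle. We now compare an arbitrary Borel path $y:\mathbb R_+\to\mathbb R^d$ with the zero path. Fix a time step $\delta>0$ and an integer $n$, and put
$$
\rho^y_k(x)=\int_0^\delta (P_t\rho)\big(x-y(k\delta+t)\big)\,dt .
$$

**Definition 2.3.** A *chain along $y$* is a sequence of nonnegative, bounded, integrable Borel functions with $U_k=0$ for $k>n$ and
$$
U_k=f_k+s_k,\qquad f_k=\big(\rho^y_k+P_\delta U_{k+1}-c_0\delta\big)_+,\qquad s_k\ge0\qquad(0\le k\le n).
$$
It is *plain* if all the sources $s_k$ vanish. When $h/\delta$ is an integer, it is an *$(\eta,\mu)$-chain* if:

- $s_k=0$ unless $k\delta\in h\mathbb N$;
- $\int s_k\le\mu$;
- $U_k\le\eta$ on $\{s_k>0\}$.

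The functions $f_k$ are continuous. For every chain and every $x$, the process
$$
\int_0^{k\delta}r(x+B_t-y(t))\,dt+U_k(x+B_{k\delta}),\qquad 0\le k\le n,
$$
is a supermartingale. Let $\tau\le n\delta$ be a stopping time and $\nu=\lceil\tau/\delta\rceil$. Since $r\ge-c_0$, optional stopping gives
$$
\mathbb E\Big[\int_0^\tau r(x+B_t-y(t))\,dt+U_\nu(x+B_{\nu\delta})\Big]\le U_0(x)+c_0\delta. \tag{2.4}
$$

**Lemma 2.2.** For every $(\eta,\mu)$-chain $U$ along $y$, there is a $(2^d\eta,2^d\mu)$-chain $\bar U$ along the zero path such that
$$
\int(U_0-\lambda)_+\,dx\le\int(\bar U_0-\lambda)_+\,dx\qquad\text{for all }\lambda\ge0 .
$$
If $U$ is plain, the inequality holds with $\bar U$ plain.

The proof is in Appendix A.1.

### 2.4. Control of the reward in one cycle

Write
$$
J(x,y,\tau)=\int_0^\tau r(x+B_t-y(t))\,dt,\qquad \eta_0=2^{-d-4}a^2 .
$$
The first estimate says that no decoder earns more than $a^2$ per cycle. Moreover, this value can only be approached from a small set of starting points.

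**Proposition 2.1.** Let $y$ be a Borel path and $T>0$.

(i) For every $x$ and every stopping time $\tau\le T$, we have $\mathbb E J(x,y,\tau)\le a^2$.

(ii) For $0<\eta\le\eta_0$, there is a Borel set $G(y)$ with $|G(y)|\le C\eta^{d/2}$ such that
$$
\mathbb E J(x,y,\tau)\le a^2-2\eta
$$
for every $x\notin G(y)$ and every stopping time $\tau\le T$.

*Proof.* Take $n=\lceil T/\delta\rceil$, and let $U$ and $\bar U$ be the plain chains along $y$ and along $0$. Lemma 2.1(ii) and backward induction give $\bar U_k\le\varphi$. By Lemma 2.2,
$$
\int(U_0-\lambda)_+\le\int(\varphi-\lambda)_+\qquad(\lambda\ge0). \tag{2.5}
$$
Taking $\lambda=a^2$ and using the continuity of $U_0$, we get $U_0\le a^2$ everywhere. Item (i) follows from (2.4) as $\delta\to0$.

For (ii), take $\delta=\eta/c_0$ and $G(y)=\{U_0>a^2-3\eta\}$. The bound outside $G(y)$ follows from (2.4). If $\varphi>a^2-4\eta$, then $\psi<a$ and $a\psi\le\psi(2a-\psi)<4\eta$. So (2.5) with $\lambda=a^2-4\eta$ yields
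$$
\eta\,|G(y)|\le4\eta\,|\{\psi<4\eta/a\}|\le C\eta^{1+d/2}.\qquad∎
$$

The second estimate adds a bonus $\eta$ for stopping at a tick inside a prescribed small set. The bonus raises the bound by only a fraction of $\eta$.

**Proposition 2.2.** There is $c_*>0$, depending only on $a$ and $Q$, with the following property. Let $0<h\le1$ and $0<\eta\le\eta_0$, and let $(A_k)_{k\in\mathbb N}$ be Borel sets with $|A_k|\sqrt\eta\le c_*h$. Then, for every $x$, every Borel path $y$ and every bounded stopping time $\tau$,
$$
\mathbb E\Big[J(x,y,\tau)+\eta\sum_{k\ge0}\mathbf 1_{\{\tau=kh,\ x+B_\tau\in A_k\}}\Big]\le a^2+\frac\eta4 .
$$

The proof is in Appendix A.2.

**Remark 2.1.** The chains to which we apply (2.4) are built from $y$ and $(A_k)$ by finitely many integrations and maxima. Hence they, and the set $G(y)$, depend measurably on any parameter on which the data depend measurably. Both propositions therefore hold conditionally on $\mathcal F_\sigma$, for a finite stopping time $\sigma$, when the data are $\mathcal F_\sigma$-measurable and $B$ is replaced by $B_{\sigma+\cdot}-B_\sigma$.

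## 3. Main results

### 3.1. Statements

The lower bound applies to all strategies, including those with real-valued messages.

**Theorem 3.1.** Every strategy satisfies the following.

(i) For every $T>0$,
$$
\mathbb E\,\mathcal E_T\ge\frac{\kappa^2T^2}{\mathbb E N_T+1}.
$$

(ii) Almost surely, for every $R>0$,
$$
\limsup_{T\to\infty}\frac{N_T}{T}\le R\quad\Longrightarrow\quad\liminf_{T\to\infty}\frac{\mathcal E_T}{T}\ge\frac{\kappa^2}{R}.
$$

One bit per message is enough to attain it.

**Theorem 3.2.** For every $R>0$, there is a code with one-bit words such that
$$
\frac{L_T}{T}\to R\qquad\text{and}\qquad\frac{\mathcal E_T}{T}\to\frac{\kappa^2}{R},
$$
almost surely and in expectation. Consequently, $D(R)=\kappa^2/R$.

The last theorem gives the price of a clock.

**Theorem 3.3.** There are $c,C>0$, depending only on $Q$, such that for all $R,h>0$ with $Rh\le\kappa$,
$$
\frac{\kappa^2}{R}\Big(1+c\,(Rh)^{2/(d+1)}\Big)\le D_h(R)\le\frac{\kappa^2}{R}\Big(1+C\,(Rh)^{2/(d+1)}\Big).
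$$

### 3.2. Proof of Theorem 3.1

*Step 1: The bound in expectation.* We may assume $\mathbb E N_T<\infty$. Put
$$
\xi_i=\int_{\tau_i\wedge T}^{\tau_{i+1}\wedge T}r(B_t-\widehat B_t)\,dt. \tag{3.1}
$$
On $\{\tau_i\le T\}$, apply Proposition 2.1(i) conditionally, with $x=B_{\tau_i}$ and $y=Y^i_{\tau_i+\cdot}$. This gives $\mathbb E\xi_i\le a^2\,\mathbb P(\tau_i\le T)$. Summing over $i\ge0$ and using (2.2), we get
$$
2a\kappa T-\mathbb E\,\mathcal E_T\le a^2(\mathbb E N_T+1).
$$
The choice $a=\kappa T/(\mathbb E N_T+1)$ proves (i).

*Step 2: The almost sure bound.* Fix $a,H>0$. Insert the times $H,2H,\dots$ into the sequence $(\tau_i)$, keeping the current path at each inserted time. This gives a strategy with times $(\tilde\tau_i)$, the same estimate $\widehat B$, and at most $N_T+T/H$ messages up to time $T$.

The variables
$$
\tilde\xi_i=\int_{\tilde\tau_i}^{\tilde\tau_{i+1}}r(B_t-\widehat B_t)\,dt
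$$
are bounded by $H\|r\|_\infty$, and $\mathbb E[\tilde\xi_i\mid\mathcal F_{\tilde\tau_i}]\le a^2$. The strong law for bounded martingale differences gives $\sum_{i<m}\tilde\xi_i\le(a^2+o(1))m$ a.s. By (2.2),
$$
2a\kappa T-\mathcal E_T\le(a^2+o(1))(N_T+T/H)+2a\kappa H\qquad\text{a.s., as }T\to\infty .
$$
Outside one null set, this holds for all rational $a,H>0$. If $\limsup N_T/T\le R$, it follows that
$$
\liminf_{T\to\infty}\mathcal E_T/T\ge2a\kappa-a^2(R+1/H).
$$
Let $H\to\infty$ and $a\to\kappa/R$. ∎

### 3.3. Proof of Theorem 3.2

Take $a=\kappa/R$ and define
$$
\theta_0=0,\qquad \theta_i=\inf\{t>\theta_{i-1}:\psi(B_t-B_{\theta_{i-1}})=a\},\qquad n_T=\#\{i\ge1:\theta_i\le T\}. \tag{3.2}
$$
Let $\widehat B^0_t=B_{\theta_i}$ on $[\theta_i,\theta_{i+1})$, and let $\mathcal E^0_T$ be the corresponding error. The cycles are i.i.d. and $B-\widehat B^0$ is bounded. By Lemma 2.1(i) and the renewal-reward theorem,
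$$
n_T/T\to R,\qquad \mathcal E^0_T/T\to a\kappa=\kappa^2/R,
$$
almost surely and in expectation.

Fix disjoint countable dense sets $\mathbb T_v\subset(0,\infty)$, indexed by $v\in\mathbb Q^d$. Put $z_0=0$. At time $\theta_i$, the encoder selects $z_i\in\mathbb Q^d$ with $|z_i-B_{\theta_i}|\le2^{-i}$ and sets $v_i=z_i-z_{i-1}$. It also selects
$$
\theta_i'\in\mathbb T_{v_i}\cap(\theta_i,\theta_i+2^{-i}).
$$
Both selections take the first admissible element in a fixed enumeration. Thus $\theta_i'$ is $\mathcal F_{\theta_i}$-measurable, and is a stopping time.

The encoder sends the word $0$ at each $\theta'_i$. These times, in increasing order, are the $\tau_i$. The decoder starts from $0$ and adds $v$ whenever a word arrives at a time in $\mathbb T_v$. The order of arrival is immaterial.

We have $n_{T-1}\le L_T\le n_T$, which gives the rate. The $v_i$ are bounded, so Minkowski's inequality gives
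$$
\|\widehat B-\widehat B^0\|_{L^2(0,\infty)}\le\Big(\sum_{i\ge1}4^{-i}(\theta_{i+1}-\theta_i)\Big)^{1/2}+C\sum_{i\ge1}2^{-i/2}.
$$
The right-hand side is square integrable. Hence $|\mathcal E_T^{1/2}-(\mathcal E^0_T)^{1/2}|$ is bounded, uniformly in $T$, by a square integrable variable. This gives the limits of $\mathcal E_T/T$.

Finally, every code has $N_T\le L_T$, so Theorem 3.1(i) gives $D(R)\ge\kappa^2/R$. ∎

### 3.4. Proof of Theorem 3.3

Brownian scaling gives $D_h(R)=(\kappa/R)\,D_{hR/\kappa}(\kappa)$. We may therefore take $R=\kappa$, $a=1$ and $h\le1$.

*Step 1: A code on the ticks.* Put $\varepsilon=h^{1/(d+1)}$. With $\theta_i$ as in (3.2), let $z_i$ be a point of $\varepsilon\mathbb Z^d$ nearest to $B_{\theta_i}$. The increment $v_i=z_i-z_{i-1}$ is a lattice point within distance $\sqrt d\,\varepsilon$ of the surface $\{\psi=1\}$. There are $K\le C\varepsilon^{1-d}$ such points, and we label them by the residues modulo $K$.

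The encoder sends the word $0$ at the first tick $kh\ge\theta_i$ for which $k \bmod K$ is the label of $v_i$. For each word received, the decoder adds the vector labelled by the current tick. Every delay is at most $Kh\le C\varepsilon^2$. Since $L_T\le n_T$, the rate is at most $\kappa$.

*Step 2: The upper bound.* Let $p_t$ be the number of increments generated but not yet sent at time $t$. The $v_i$ are bounded, and so is $B_t-z_i$ on $[\theta_i,\theta_{i+1})$. Using $p_t\le p_t^2$, we get
$$
\mathcal E_T\le\sum_{i=0}^{n_T}\int_{\theta_i}^{\theta_{i+1}}q(B_t-z_i)\,dt+C\int_0^Tp_t^2\,dt .
$$
A cycle has the same law as its negative. So the cross term vanishes when we expand $q$, and
$$
\mathbb E\Big[\int_{\theta_i}^{\theta_{i+1}}q(B_t-z_i)\,dt\,\Big|\,\mathcal F_{\theta_i}\Big]=1+\frac{q(B_{\theta_i}-z_i)}{\kappa}\le1+C\varepsilon^2 .
$$
Counting pairs of waiting increments gives
$$
\int_0^Tp_t^2\,dt\le2Kh\sum_{i=1}^{n_T}\#\{j\ge i:\theta_j\le\theta_i+Kh\}.
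$$
Each count has conditional mean at most $C$ given $\mathcal F_{\theta_i}$, because $Kh\le C$. Since $\{i\le n_T\}\in\mathcal F_{\theta_i}$, we conclude that
$$
\mathbb E\,\mathcal E_T\le(1+C\varepsilon^2)(\mathbb E n_T+1).
$$
Thus $D_h(\kappa)\le\kappa(1+Ch^{2/(d+1)})$.

*Step 3: Accurate words.* Now consider any code on the ticks with rate at most $\kappa$, and fix $T$. Then $\mathbb E L_T<\infty$. Put $\eta=c\,h^{2/(d+1)}$, with $c$ small enough that $\eta\le\eta_0$. With $G$ from Proposition 2.1(ii), define for $i\ge1$
$$
\gamma_i=\mathbf 1\big\{\tau_i\le T,\ \ell_i=1,\ B_{\tau_i}\in G(Y^i_{\tau_i+\cdot})\big\}.
$$
Work on $\{\tau_i\le T\}$. If the next word is $w\in\{0,1\}$ and arrives at time $\tau_i+kh$, the decoder will then follow the path
$$
y_{k,w}(t)=\Phi_{i+1}(\tau_i+kh+t;\ \tau_1,w_1,\dots,\tau_i,w_i,\tau_i+kh,w).
$$
This path is $\mathcal F_{\tau_i}$-measurable. Put $A_k=G(y_{k,0})\cup G(y_{k,1})$. If $\gamma_{i+1}=1$, then $\tau_{i+1}=\tau_i+kh$ and $B_{\tau_{i+1}}\in A_k$ for some $k$. Moreover, for $c$ small enough,
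$$
|A_k|\sqrt\eta\le C\eta^{(d+1)/2}\le c_*h .
$$
With $\xi_i$ as in (3.1), Proposition 2.2 therefore gives
$$
\mathbb E[\xi_i+\eta\gamma_{i+1}\mid\mathcal F_{\tau_i}]\le1+\eta/4\qquad\text{on }\{\tau_i\le T\},\quad i\ge0. \tag{3.3}
$$

*Step 4: The lower bound.* We claim that, for $i\ge1$, on $\{\tau_i\le T\}$,
$$
\mathbb E[\xi_i+\eta\gamma_{i+1}\mid\mathcal F_{\tau_i}]\le(1-\eta/2)\,\ell_i+\eta\gamma_i. \tag{3.4}
$$
There are three cases.

- If $\gamma_i=1$, the right-hand side is $1+\eta/2$, and (3.3) applies.
- If $\ell_i\ge2$, the right-hand side is at least $2-\eta$, and (3.3) applies again.
- If $\ell_i=1$ and $\gamma_i=0$, Proposition 2.1(ii) bounds the left-hand side by $(1-2\eta)+\eta$.

Take expectations in (3.4), sum over $i\ge1$, and add (3.3) for $i=0$. The finite quantity $\eta\sum_{i\ge1}\mathbb E\gamma_i$ appears on both sides and cancels. By (2.2),
$$
2\kappa T-\mathbb E\,\mathcal E_T\le1+\eta/4+(1-\eta/2)\,\mathbb E L_T .
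$$
Divide by $T$ and let $T\to\infty$. The distortion is at least $\kappa(1+\eta/2)$, as required. ∎

## 4. Explicit values

For the standard Wiener process in $\mathbb R^d$, we have $X=(2d+4)^{-1/2}I_d$, and therefore
$$
D(R)=\frac{d^2}{2(d+2)R}.
$$
For comparison, the scalar code of [4] can be run on each coordinate at rate $R/d$. Even if the index of the coordinate is supplied free of charge, this gives $d^2/(6R)$, which is larger by the factor $(d+2)/3$.

| $d$ | $R\,D(R)$ | $R\times$ distortion of coordinatewise coding | order of the relative clock loss |
|---|---|---|---|
| 1 | $1/6$ | $1/6$ | $Rh$ |
| 2 | $1/2$ | $2/3$ | $(Rh)^{2/3}$ |
| 3 | $9/10$ | $3/2$ | $(Rh)^{1/2}$ |

By Theorem 3.3, a small relative loss $\epsilon$ requires of order $\epsilon^{-(d+1)/2}$ clock ticks per transmitted bit, and this number suffices.

## Appendix

### A.1. Proof of Lemma 2.2

Fix a coordinate $j$ and write $x=(x_j,x')$. Call a function *symmetric* if, for each $x'$, it is even in $x_j$ and nonincreasing in $|x_j|$. For nonnegative integrable $f,g$, with $g$ symmetric, write $f\prec g$ if, for almost every $x'$,
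$$
\int(f-\lambda)_+\,dx_j\le\int(g-\lambda)_+\,dx_j\qquad\text{for all }\lambda\ge0. \tag{A.1}
$$
On each line, this is equivalent to
$$
\int_If\,dx_j\le\int_{I^*}g\,dx_j\qquad\text{for all Borel }I\subset\mathbb R\text{ with }|I|<\infty, \tag{A.2}
$$
where $I^*$ is the centered interval of length $|I|$. The equivalence follows from the identities
$$
\int(f-\lambda)_+=\sup_I\Big(\int_If-\lambda|I|\Big),\qquad \sup_{|I|=m}\int_If=\inf_{\lambda\ge0}\Big(\lambda m+\int(f-\lambda)_+\Big).
$$

*Operations that preserve symmetry and the relation $\prec$.*

(a) Sums, and integrals against a positive measure. This follows from (A.2).

(b) The map $f\mapsto(f-z)_+$ for a constant $z\ge0$. This follows from (A.1).

(c) The operator $P_t$. Convolution in $x'$ is covered by (a). For $x_j$, let $p$ be the one-dimensional heat kernel, and let $f^*$ be the symmetric decreasing rearrangement of $f$ on the line. Riesz's inequality ([9], Chapter 3) states that $\int u\,(v*f)\le\int u^*(v^**f^*)$ for nonnegative integrable $u,v,f$. Convolutions of symmetric decreasing functions are symmetric decreasing. Hence
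$$
\int_Ip*f\le\int(\mathbf 1_{I^*}*p)\,f^*\le\int(\mathbf 1_{I^*}*p)\,g=\int_{I^*}p*g .
$$
The middle inequality follows from (A.2) for $f^*$, by writing $\mathbf 1_{I^*}*p$ as a superposition of indicators of centered intervals.

*Centering one coordinate.* Let $\tilde y$ be $y$ with its $j$th coordinate replaced by $0$. We construct by backward induction a $(2\eta,2\mu)$-chain $\tilde U$ along $\tilde y$, made of symmetric functions, with $U_k\prec\tilde U_k$.

The function $P_t\rho$ is symmetric, and translation in $x_j$ does not change the integrals in (A.1). By (a), $\rho_k^y\prec\rho_k^{\tilde y}$. If $U_{k+1}\prec\tilde U_{k+1}$, then (a)–(c) give
$$
f_k\prec\tilde f_k:=\big(\rho_k^{\tilde y}+P_\delta\tilde U_{k+1}-c_0\delta\big)_+ .
$$
If $s_k=0$, take $\tilde U_k=\tilde f_k$.

Otherwise, put $m(x')=\int s_k\,dx_j$, redefined as $0$ on the null set where it is infinite. On each line, define $\tilde U_k$ through its level sets: $\{\tilde U_k>\lambda\}$ is the centered open interval of length
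$$
|\{\tilde f_k(\cdot,x')>\lambda\}|+\frac{m(x')}{\eta}\,\mathbf 1_{\{\lambda<2\eta\}} .
$$
Then $\tilde s_k=\tilde U_k-\tilde f_k$ is nonnegative and vanishes where $\tilde U_k>2\eta$. On almost every line its integral is $2m(x')$, so $\int\tilde s_k\le2\mu$.

It remains to check (A.1) for $U_k$ and $\tilde U_k$. If $\lambda\ge\eta$, then $(U_k-\lambda)_+=(f_k-\lambda)_+$, and the inequality follows from $f_k\prec\tilde f_k\le\tilde U_k$. If $\lambda<\eta$, then
$$
\int(U_k-\lambda)_+\,dx_j\le\int(f_k-\lambda)_+\,dx_j+m
\le\int(\tilde f_k-\lambda)_+\,dx_j+\frac{2\eta-\lambda}{\eta}\,m
=\int(\tilde U_k-\lambda)_+\,dx_j .
$$
This completes the induction.

Integrate (A.1) over $x'$, and repeat the construction for $j=1,\dots,d$. The final path is zero, and the parameters have been doubled $d$ times. A plain chain remains plain throughout. ∎

### A.2. Proof of Proposition 2.2

Let $\delta$ be small with $h/\delta$ an integer, and choose $n$ with $\tau\le n\delta$. Define a chain along $y$ by
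$$
U_k=\max\big(f_k,\ \eta\mathbf 1_{A_{k\delta/h}}\big)\ \text{ if }k\delta\in h\mathbb N,\qquad U_k=f_k\ \text{ otherwise}.
$$
It is an $(\eta,\mu)$-chain with $\mu=c_*h\sqrt\eta$. By (2.4), the expectation in the proposition is at most $U_0(x)+c_0\delta$.

Let $\bar U$ be given by Lemma 2.2, with sources $\bar s_k$. Put $\varepsilon=(2^d\eta)^{1/2}\le a/4$ and $\bar\mu=2^d\mu$. We will prove that, for all small $\delta$,
$$
\bar U_0\le a^2+\eta/4. \tag{A.3}
$$
Lemma 2.2 then gives the same bound for $U_0$ almost everywhere. Since $f_0$ is continuous and $f_0\le U_0\le\max(f_0,\eta)$, the bound holds everywhere. Letting $\delta\to0$ then proves the proposition.

*Step 1: A linear inequality for the excess.* Put $u_k=(\bar U_k-\varphi)_+$. By Lemma 2.1(ii), and because $\bar U_k\le\varepsilon^2$ wherever $\bar s_k>0$,
$$
u_k\le\Big(P_\delta u_{k+1}-\frac{b\delta}{2}\mathbf 1_{\{\psi\ge a\}}\Big)_++\bar s_k\mathbf 1_{\{\varphi\le\varepsilon^2\}} .
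$$
Treating the cases $\bar s_k>0$ and $\bar s_k=0$ separately, backward induction also gives $u_k\le\varepsilon^2$.

Set $\beta=b/(2\varepsilon^2)$, assume $\beta\delta\le1$, and let $g=1-\beta\delta\,\mathbf 1_{\{\psi\ge a\}}$. For $0\le z\le\varepsilon^2$, we have $(z-b\delta/2)_+\le(1-\beta\delta)z$. Hence
$$
u_k\le g\,P_\delta u_{k+1}+\bar s_k\mathbf 1_{\{\psi\ge a-\varepsilon\}}. \tag{A.4}
$$

*Step 2: A weighted mass bound.* Let $\chi=F(\psi)$, where $F$ is the $C^{1,1}$ function such that:

- $F'=-1$ on $[0,a+\varepsilon]$;
- $F'$ increases linearly to $0$ on $[a+\varepsilon,a+2\varepsilon]$;
- $F=M\varepsilon$ on $[a+2\varepsilon,\infty)$.

Here $M=4(C_1+\kappa a)/b$ and $C_1=3a\lambda_{\max}(X)$. We have
$$
\max(M\varepsilon,\,a-\psi)\le\chi\le(M+3)a,\qquad \chi\le(M+3)\varepsilon\ \text{ on }\{\psi\ge a-\varepsilon\}.
$$
Moreover, $\frac12\Delta\chi=\kappa F'(\psi)+2|Xx|^2F''(\psi)$. This equals $-\kappa$ on $\{\psi<a+\varepsilon\}$ and is at most $C_1/\varepsilon$ almost everywhere.

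On $\{\psi\ge a\}$, inequality (2.3) gives
$$
P_\delta(g\chi)\le\chi+\frac{C_1\delta}{\varepsilon}-\frac{\beta\delta M\varepsilon}{2}=\chi-\frac{\kappa a\delta}{\varepsilon}\le\chi-\kappa\delta .
$$
On $\{\psi<a\}$, the probability of reaching $\{\psi\ge a+\varepsilon\}$ before time $\delta$ tends to $0$ uniformly as $\delta\to0$. So, for small $\delta$, we have $P_\delta(g\chi)\le P_\delta\chi\le\chi-\kappa\delta/2$ there. Altogether,
$$
P_\delta(g\chi)\le(1-c_1\delta)\chi,\qquad c_1=\frac{\kappa}{2(M+3)a}.
$$
Let $I_k=\int u_k\chi$. Multiply (A.4) by $\chi$, integrate, and use the symmetry of $P_\delta$:
$$
I_k\le(1-c_1\delta)I_{k+1}+(M+3)\varepsilon\bar\mu\,\mathbf 1_{\{k\delta\in h\mathbb N\}} .
$$
Since $I_k=0$ for $k>n$ and $h\le1$, iteration yields, for every $k$,
$$
I_k\le\frac{(M+3)\varepsilon\bar\mu}{1-e^{-c_1h}}\le\frac{C\varepsilon\bar\mu}{h}\le Cc_*\eta. \tag{A.5}
$$
The constant $C$ does not depend on $c_*$.

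*Step 3: The pointwise bound.* If $\psi(x)\ge a/4$, then
$$
\bar U_0(x)\le\varphi(x)+\varepsilon^2\le\tfrac{9}{16}a^2+\tfrac1{16}a^2<a^2 .
$$
Suppose now that $\psi(x)<a/4$. Choose $t_0>0$, depending only on $a$ and $Q$, so that for every such $x$ the process $x+B$ leaves $\{\psi\le a/2\}$ by time $2t_0$ with probability at most $2^{-d-3}$. Assume $\delta\le t_0$, and put $k_0=\lceil t_0/\delta\rceil$.

By (A.4), $u_k\le P_\delta u_{k+1}$ on $\{\psi\le a/2\}$. Thus $u_k(x+B_{k\delta})$ is a submartingale until the walk leaves this set. Stop it at that exit or at $k_0$, whichever comes first. Using $u_k\le\varepsilon^2$ and the bound on the Gaussian density, we obtain
$$
u_0(x)\le2^{-d-3}\varepsilon^2+(2\pi t_0)^{-d/2}\int_{\{\psi\le a/2\}}u_{k_0}\le\frac\eta8+CI_{k_0},
$$
because $\chi\ge a/2$ on $\{\psi\le a/2\}$. By (A.5), a small enough $c_*$ makes the right-hand side at most $\eta/4$. Since $\varphi\le a^2$, this proves (A.3). ∎
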